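\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\tup}[1]{\langle #1 \rangle}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\lca}{\mathrm{lca}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\base}{\mathrm{base}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\stay}{\mathrm{stay}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\down}{\mathrm{down}}
\newcommand{\mx}{\mathit{mx}}
\newcommand{\ttt}{\textsc{tt}}
\newcommand{\dttt}{d\textsc{tt}}
\newcommand{\mso}{\textsc{mso}}
\newcommand{\TT}{\mathsf{TT}}
\newcommand{\dTT}{\mathsf{dTT}}
\newcommand{\TTP}{\mathsf{TT}_{\mathrm{pru}}}
\newcommand{\dTTP}{\mathsf{dTT}_{\mathrm{pru}}}
\newcommand{\dTTSU}{\mathsf{dTT}_{\mathrm{su}}}
\newcommand{\LSI}{\mathsf{LSIF}}
\newcommand{\smallpar}[1]{\medskip\noindent{\bf #1.}}

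\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Linear-Bounded Composition of\\
Tree-Walking Tree Transducers:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Engelfriet, Inaba, and Maneth proved that every composition of tree-walking
tree transducers is equivalent to one, of the same length, that only needs
intermediate trees of size linear in the size of the output. We give a short
proof of their theorem, for nondeterministic and for deterministic
transducers. The input of a transducer is contracted in one step to the nodes
at which output is produced, their least common ancestors, and the root. Each
remaining node is labeled by the set of all rules that are valid at it.
Determinism is not maintained during the constructions, but is restored
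afterwards by uniformization. The only result that the proof takes from the
literature is the equivalence of finite tree automata and monadic second-order
logic.
\end{abstract}

\tableofcontents

\section{Introduction}

A tree transformation is often programmed in several passes, each of which
reads the tree built by the previous one. A basic model of one pass is the
tree-walking tree transducer (\ttt). It has finitely many states and a head that
moves along the edges of the input tree, it can ask regular questions about the
position of that head, and it builds its output from the root downwards,
forking at each output node. In a composition of \ttt's an intermediate tree
may be far larger than the final output, because a later pass may ignore most
of it, or walk through it without writing anything.

The main technical theorem of Engelfriet, Inaba, and
Maneth~\cite[Theorem~37 and Corollary~38]{EIM} says that this waste is
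avoidable. The transducers can be changed, without changing their number or
their composition, so that every output tree $s$ is obtained through
intermediate trees of size $O(|s|)$. After an initial pruning, the input tree
has size $O(|s|)$ too. If the given transducers are deterministic, then so are
the new ones. From this theorem they derive that the composition hierarchy
collapses for functions of linear size increase, and that its output languages
are deterministic context-sensitive. In this paper we prove the theorem again,
in full and effectively, with much less machinery.

\smallpar{The proof}
We keep the plan of~\cite{EIM}: split a pruning off the front of each
transducer, and let the preceding transducer absorb it. Three changes make the
plan easier to carry out.

First, we prune once. In~\cite{EIM} the look-around of the transducer is
removed, then one construction deletes unproductive subtrees, and another
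bypasses unproductive monadic nodes. We simply keep the productive nodes, their
least common ancestors, and the root. A walk that leaves this set re-enters it
at the same node or at a neighbor in the contracted tree.

Second, we do not adapt the rules of the transducer to the contracted tree. The
new label of a node lists \emph{all} rules whose effect at that node can be
achieved by some derivation of the original transducer, and the new transducer
just executes the rules that it reads. It is sound by definition, and it needs
no information about old labels, child numbers, or tests.

Third, no construction has to preserve determinism. Every \ttt\ can be made
deterministic, without changing its domain, by strengthening its tests. Thus
one composition lemma serves both cases.

These changes replace the decomposition and look-ahead lemmas
of~\cite[Section~4]{EIM}, the separate deterministic and nondeterministic
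composition theorems~\cite[Theorems~18 and~20]{EIM}, the elimination of
stay-instructions behind~\cite[Lemma~34]{EIM}, and the two pruning
constructions~\cite[Lemmas~39 and~40]{EIM}. No result of~\cite{EIM}, and no
other result on transducers, is used in our proof of the theorem.

\smallpar{Structure of the paper}
Sections~\ref{sec:prelim} and~\ref{sec:tt} contain the definitions. We show in
Section~\ref{sec:comp} that a \ttt\ can absorb a pruning, and in
Section~\ref{sec:func} that it can be uniformized. The theorem is stated and
proved in Section~\ref{sec:prod}. Section~\ref{sec:lsi} is an application: it
derives the collapse for linear size increase from the known case of a single
transducer.

\smallpar{Remarks on the literature}
The removal of useless parts of intermediate trees goes back to
Baker~\cite{Bak} for top-down tree transducers. It was carried over to
attribute grammars in~\cite{EngAG}, to macro tree transducers
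in~\cite{Man02,Man03,InaMan}, and to \ttt's in~\cite{EIM}, which is the work
closest to ours. We know of no later proof of the theorem. Gallot, Lhote, and
Nguy\~{\^e}n~\cite{GLN} give a new proof of the result of~\cite{EngMan} on the
linear size increase of a single macro tree transducer.

The ingredients that we combine are not new. Closure under least common
ancestors, with the two properties in Lemma~\ref{lem:skel}, is a standard tool
in parameterized algorithms, see, e.g.,~\cite{FLMS}. The description of
tree-walking computations in monadic second-order logic is familiar
from~\cite{BloEng,CouEng}. Our regular prunings are special
bimorphisms~\cite{ArnDau}. Lemma~\ref{lem:comp} applies two textbook
constructions on regular tree grammars~\cite{GecSte}, with a test for deleted
subtrees as in~\cite{Eng77} and~\cite[Lemma~19]{EIM}. Maneth and
Vu~\cite{ManVu} proved that attributed tree transducers with look-around have
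deterministic uniformizers, by fixing one rule for each configuration.
Lemma~\ref{lem:unif} is the same statement for \ttt's and uses the same idea.
Where they appeal to the uniformization of top-down transducers, we take the
lexicographically least choice, a standard device that is used for string
transductions in~\cite{EngHoo}.

\section{Preliminaries}\label{sec:prelim}

\emph{Convention}: Whenever a transducer, automaton, or formula is claimed to
exist, it can be computed from the given data.

\smallpar{Relations and trees}
We write $[m,n]$ for $\{m,\dots,n\}$ and $\#(A)$ for the cardinality of~$A$.
Relations are composed from left to right: $(t,s)\in\tau_1\circ\tau_2$ if
$(t,r)\in\tau_1$ and $(r,s)\in\tau_2$ for some $r$. This notation extends to
classes of relations, and $\cT^k$ is the $k$-fold composition of the
class~$\cT$. A \emph{uniformizer} of $\tau$ is a function $f\subseteq\tau$ with
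$\dom(f)=\dom(\tau)$. Functions may be partial.

For a finite ranked alphabet $\Sigma$, let $\mx_\Sigma$ be its largest rank and
$T_\Sigma$ the set of finite ordered trees over $\Sigma$. A tree $t$ has the
set of nodes $\cN(t)$ and the size $|t|=\#(\cN(t))$. Its root is $\varepsilon$,
and the $i$-th child of $u$ is $ui$. The least common ancestor $\lca(u,v)$ is
the longest common prefix of $u$ and~$v$. A tree language is \emph{regular} if
a deterministic bottom-up finite tree automaton recognizes it.

\smallpar{Linear-bounded composition}
Let $\tau_1\subseteq T_\Sigma\times T_\Delta$ and
$\tau_2\subseteq T_\Delta\times T_\Gamma$. The pair $(\tau_1,\tau_2)$ is
\emph{linear-bounded}, with constant $c$, if each $(t,s)\in\tau_1\circ\tau_2$
has a witness $r$ with $(t,r)\in\tau_1$, $(r,s)\in\tau_2$, and
$|r|\leq c\cdot|s|$. The class $\cT_1\ast\cT_2$ consists of the compositions of
the linear-bounded pairs in $\cT_1\times\cT_2$.

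\smallpar{Logic and regular tests}
Monadic second-order (\mso) formulas quantify over nodes and sets of nodes of a
tree, and can refer to labels and to the $i$-th child relations. A property of
a tree, and possibly of some nodes and sets of nodes, is \emph{definable} if
such a formula expresses it. The ancestor relation, the pre-order, and $\lca$
are definable.

\begin{proposition}[\cite{Don,ThaWri}]\label{pro:mso}
A tree language is regular if and only if it is definable.
\end{proposition}

A \emph{test} over $\Sigma$ is a set $T$ of pairs $(t,u)$ with $t\in T_\Sigma$
and $u\in\cN(t)$. It is \emph{regular} if the trees $t$ with a mark at $u$, for
$(t,u)\in T$, form a regular tree language. By Proposition~\ref{pro:mso} this
means that ``$(t,u)\in T$'' is definable.

For a fixed finite set $Q$, a formula can quantify over subsets of
$Q\times\cN(t)$, and over mappings from $\cN(t)$ to $Q$, by using one set
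variable for each element of $Q$. It can also express membership in the least
set that satisfies given definable closure conditions, as membership in every
set that satisfies them.

\section{Tree-Walking Tree Transducers}\label{sec:tt}

The \emph{instructions} over $\Sigma$ are $\stay$, $\up$, and $\down_i$ for
$i\in[1,\mx_\Sigma]$. For an instruction $\alpha$ and a node $u$, the node
$\alpha(u)$ is $u$, the parent of $u$, or $ui$, respectively. It is undefined
if there is no such node.

A \ttt\ is a tuple $M=(\Sigma,\Delta,Q,Q_0,R)$ with ranked input and output
alphabets $\Sigma$ and $\Delta$, a finite set $Q$ of states, a set
$Q_0\subseteq Q$ of initial states, and a finite set $R$ of rules
$\tup{q,T}\to\zeta$. Here $q\in Q$, $T$ is a regular test over~$\Sigma$, and
the \emph{right-hand side} $\zeta$ has one of the forms
\[
\tup{q_1,\alpha_1}
\qquad\text{or}\qquad
\delta(\tup{q_1,\alpha_1},\dots,\tup{q_n,\alpha_n})
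\]
with states $q_i$, instructions $\alpha_i$, and $\delta\in\Delta$ of rank
$n\geq0$. Accordingly, the rule is a \emph{move rule} or an \emph{output rule}.

A \emph{configuration} on $t\in T_\Sigma$ is a pair
$\tup{q,u}\in Q\times\cN(t)$. It is \emph{initial} if $q\in Q_0$ and
$u=\varepsilon$. Let $\zeta(u)$ be the result of replacing each $\alpha_i$ in
$\zeta$ by $\alpha_i(u)$. The rule $\tup{q,T}\to\zeta$ is \emph{applicable} to
$\tup{q,u}$ if $(t,u)\in T$ and $\zeta(u)$ is defined. In that case it
contributes the production $\tup{q,u}\to\zeta(u)$ to a regular tree grammar
$G_{M,t}$, whose nonterminals are the configurations. We write
$\Rightarrow_{M,t}$ for the derivation relation of this grammar. A
\emph{computation} is a derivation of a tree $s\in T_\Delta$ from an initial
configuration, and the \emph{translation} $\tau_M$ is the set of all pairs
$(t,s)$ that have a computation.

The \ttt\ $M$ is \emph{deterministic} (a \dttt) if it has one initial state and
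distinct rules for the same state have disjoint tests. Then each configuration
has at most one production, and $\tau_M$ is a function. It is \emph{pruning} if
each right-hand side has the form $\tup{q_1,\down_i}$, or the form
$\delta(\tup{q_1,\down_{i_1}},\dots,\tup{q_n,\down_{i_n}})$ with
$i_1<\dots<i_n$. The classes of translations of \ttt's and \dttt's are $\TT$
and $\dTT$, and those of the pruning ones are $\TTP$ and
$\dTTP$.\footnote{These are the classes of~\cite{EIM}, where a rule also
mentions the label $\sigma$ and the child number $j$ of the current node. Both
can be made part of the test. Conversely, one of our rules can be split into
one rule for each pair $(\sigma,j)$ at which its instructions are defined. Both
conversions preserve determinism and pruning.}
The identity on $T_\Sigma$ is in $\dTTP$.

A configuration is \emph{live} if it derives a tree in $T_\Delta$. It is
\emph{reachable} if it occurs in a sentential form derived from an initial
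configuration.

\begin{lemma}\label{lem:def}
For a fixed \ttt\ $M$, fixed states, and a fixed output symbol $\delta$, the
following properties of $t$ and its nodes $u,v_1,\dots,v_n$ are definable:
\begin{enumerate}
\item[$(1)$] $\tup{q,u}$ is live;
\item[$(2)$] $\tup{q,u}$ is reachable;
\item[$(3)$] $\tup{q,u}\Rightarrow^*_{M,t}\tup{q_1,v_1}$;
\item[$(4)$]
$\tup{q,u}\Rightarrow^*_{M,t}\delta(\tup{q_1,v_1},\dots,\tup{q_n,v_n})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The productions of $G_{M,t}$ are definable because the tests of $M$ are. The
live configurations form the least set that contains the left-hand side of a
production whenever it contains all configurations of its right-hand side. For
(2), take the least set that contains the initial configurations and is closed
under passing from left-hand sides to right-hand sides. For (3), do the same
starting from $\tup{q,u}$, with move rules only. Finally,
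$X\Rightarrow^*\delta(Y_1,\dots,Y_n)$ holds if and only if there is a
production $X'\to\delta(X_1,\dots,X_n)$ with $X\Rightarrow^*X'$ and
$X_i\Rightarrow^*Y_i$ for all $i$. So (4) follows from (3).
\end{proof}

\section{Composition}\label{sec:comp}

We describe a pruning by writing at each node of a tree what is to become of
that node. Let $\Delta$ and $\Gamma$ be ranked alphabets. A \emph{pattern} for
a symbol $\delta\in\Delta$ of rank $m$ is an expression
\[
x_i \quad (1\leq i\leq m)
\qquad\text{or}\qquad
\gamma(x_{i_1},\dots,x_{i_n}) \quad (1\leq i_1<\dots<i_n\leq m)
\]
where $\gamma\in\Gamma$ has rank $n\geq0$. We write $e[y_1,\dots,y_m]$ for the
result of substituting $y_i$ for $x_i$ in the pattern $e$. Let $\Omega$ be the
finite alphabet of all pairs $(\delta,e)$ such that $e$ is a pattern for
$\delta$, each with the rank of $\delta$. An \emph{annotated tree}
$a\in T_\Omega$ determines a tree $\base(a)\in T_\Delta$, obtained by dropping
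the patterns, and a tree $\val(a)\in T_\Gamma$, defined by
\[
\val\big((\delta,e)(a_1,\dots,a_m)\big)=e[\val(a_1),\dots,\val(a_m)].
\]
A \emph{regular pruning} is a relation $\{(\base(a),\val(a))\mid a\in L\}$,
where $L\subseteq T_\Omega$ is a regular tree language.

\begin{lemma}\label{lem:comp}
If $\tau\in\TT$ and $\pi$ is a regular pruning, then $\tau\circ\pi\in\TT$. If
moreover $\tau\in\TTP$, then $\tau\circ\pi\in\TTP$.
\end{lemma}

\begin{proof}
Let $M=(\Sigma,\Delta,Q,Q_0,R)$ realize $\tau$. Let the language $L$ of $\pi$
be recognized by an automaton with states $S$, final states $F$, and transition
function~$\eta$.

We first let $M$ guess the annotation. The \ttt\ $M_1$ has the states $q^p$ for
$q\in Q$ and $p\in S$, and $q^p$ is initial if $q\in Q_0$ and $p\in F$. A move
rule $\tup{q,T}\to\tup{q_1,\alpha_1}$ of $M$ gives the rules
$\tup{q^p,T}\to\tup{q_1^p,\alpha_1}$ for all $p$. An output rule
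$\tup{q,T}\to\delta(\tup{q_1,\alpha_1},\dots,\tup{q_m,\alpha_m})$ gives all
rules
\[
\tup{q^p,T}\to
(\delta,e)(\tup{q_1^{p_1},\alpha_1},\dots,\tup{q_m^{p_m},\alpha_m})
\quad\text{with } p=\eta((\delta,e),p_1,\dots,p_m).
\]
By induction on derivations, $\tup{q^p,u}$ derives $a\in T_\Omega$ if and only
if $\tup{q,u}$ derives $\base(a)$ and the automaton reaches $p$ on $a$. Hence
$M_1$ translates $t$ into exactly those $a\in L$ for which
$(t,\base(a))\in\tau$.

Next we evaluate the patterns. The \ttt\ $M_2$ is obtained from $M_1$ by
replacing each output rule, written as above, by
\[
\tup{q^p,T\cap T'}\to
e[\tup{q_1^{p_1},\alpha_1},\dots,\tup{q_m^{p_m},\alpha_m}],
\]
where $(t,u)\in T'$ if all $\tup{q_i^{p_i},\alpha_i(u)}$ are defined and live
for $M_1$. This test is regular by Lemma~\ref{lem:def}. Thus, a production
$X\to(\delta,e)(X_1,\dots,X_m)$ becomes $X\to e[X_1,\dots,X_m]$ if all $X_i$
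are live, and disappears otherwise.

We claim that $X\Rightarrow^*_{M_2,t}r\in T_\Gamma$ if and only if $r=\val(a)$
for some $a\in T_\Omega$ with $X\Rightarrow^*_{M_1,t}a$. Both directions are by
induction on the derivation, and the case that it starts with a move rule of
$M_1$ is immediate. If a derivation of $M_1$ starts with
$X\to(\delta,e)(X_1,\dots,X_m)$, then all $X_i$ are live, so $M_2$ can start
with $X\to e[X_1,\dots,X_m]$ and continue by induction. Conversely, let a
derivation of $M_2$ start with that production. If $x_i$ occurs in $e$, then it
occurs once, and induction gives a tree $a_i$, derived from $X_i$ by $M_1$,
such that $\val(a_i)$ is the corresponding subtree of~$r$. If $x_i$ does not
occur, let $a_i$ be any tree derived from the live configuration $X_i$. Then
$a=(\delta,e)(a_1,\dots,a_m)$ is as required.

Hence $\tau_{M_2}=\tau\circ\pi$. Since patterns keep their variables in order,
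$M_2$ is pruning if $M$ is.
\end{proof}

\section{Functional Nondeterminism}\label{sec:func}

The next lemma allows us to disregard determinism in all other constructions.

\begin{lemma}\label{lem:unif}
Every $\tau\in\TT$ has a uniformizer in $\dTT$, and every $\tau\in\TTP$ has one
in $\dTTP$. In particular, the functions in $\TT$ and $\TTP$ belong to $\dTT$
and $\dTTP$, respectively.
\end{lemma}

\begin{proof}
Let $M=(\Sigma,\Delta,Q,Q_0,R)$ realize $\tau$. We may assume that $M$ has one
initial state: take a new state and give it copies of the rules of all states
in $Q_0$. This does not affect the pruning property.

A \emph{choice} on $t$ assigns to each configuration either $\bot$ or a rule
applicable to it. It is \emph{good} if the initial configuration is live in the
subgrammar of $G_{M,t}$ given by the chosen rules. If there is a good choice,
then $t\in\dom(\tau)$. Conversely, let $t\in\dom(\tau)$. Choose for each live
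configuration the first rule of a shortest derivation from it to a tree in
$T_\Delta$, and choose $\bot$ elsewhere. The configurations introduced by a
chosen rule have shorter such derivations. By induction all live configurations
remain live in the subgrammar, and so this choice is good.

A choice is a labeling of $\cN(t)$ with elements of the finite set
$(R\cup\{\bot\})^Q$. Fix a linear order on that set, and compare two choices at
the first node, in pre-order, at which they differ. This linear order on
choices is definable. Goodness is definable too, by the formula of
Lemma~\ref{lem:def}(1) restricted to the chosen rules. Hence, for every rule
$\rho$ of $M$, with state $q$ on the left, the test
\[
T_\rho=\{(t,u)\mid\text{the least good choice on $t$ exists and assigns
$\rho$ to $\tup{q,u}$}\}
\]
is regular. Replace the test of each rule $\rho$ by $T_\rho$. The resulting
\ttt\ is deterministic and has the same right-hand sides as $M$. Its grammar on
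$t$ is the subgrammar of the least good choice if $t\in\dom(\tau)$, and has no
productions otherwise. So it realizes a uniformizer of $\tau$.
\end{proof}

\section{Productivity}\label{sec:prod}

This section proves the following decomposition of a single transducer.

\begin{theorem}\label{thm:prod}
For every $\tau\in\TT$ there are a regular pruning $\pi$ and a translation
$\tau'\in\TT$ such that $\tau=\pi\circ\tau'$ and $(\pi,\tau')$ is
linear-bounded with constant~$2$. If $\tau\in\dTT$, then $\pi$ can be taken to
be a function and $\tau'$ to be in $\dTT$.
\end{theorem}

We first derive the theorem on compositions from it.

\begin{corollary}\label{cor:chain}
Let $\tau=\tau_0\circ\dots\circ\tau_k$ with $k\geq0$ and all $\tau_i\in\TT$.
Then $\tau=\tau'_0\circ\dots\circ\tau'_k$ with all $\tau'_i\in\TT$, in such a
way that for every $(t,s)\in\tau$ there are trees $t=r_0,r_1,\dots,r_{k+1}=s$
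with
\[
(r_i,r_{i+1})\in\tau'_i \text{ for } i\in[0,k]
\quad\text{and}\quad
|r_i|\leq2\cdot|r_{i+1}| \text{ for } i\in[1,k].
\]
If $\tau_0\in\TTP$, then $\tau'_0\in\TTP$. The same holds for $\dTT$ and
$\dTTP$.
\end{corollary}

\begin{proof}
For $k=0$ there is nothing to prove. Let $k\geq1$. By induction, rewrite
$\tau_1\circ\dots\circ\tau_k$ as $\theta\circ\tau'_2\circ\dots\circ\tau'_k$.
Decompose $\theta=\pi\circ\tau'_1$ by Theorem~\ref{thm:prod}, and put
$\tau'_0=\tau_0\circ\pi$. Then $\tau'_0$ is in $\TT$ or $\TTP$, as required, by
Lemma~\ref{lem:comp}. In the deterministic case it is a function, and so it is
in $\dTT$ or $\dTTP$ by Lemma~\ref{lem:unif}.

Given $(t,s)\in\tau$, take $r$ with $(t,r)\in\tau_0$ and
$(r,s)\in\tau_1\circ\dots\circ\tau_k$. Induction provides $r_2,\dots,r_{k+1}$,
with $(r,r_2)\in\theta$. Theorem~\ref{thm:prod} provides $r_1$ with
$(r,r_1)\in\pi$, $(r_1,r_2)\in\tau'_1$, and $|r_1|\leq2\cdot|r_2|$. Then
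$(t,r_1)\in\tau'_0$.
\end{proof}

The pair $(\tau'_0,\tau'_1\circ\dots\circ\tau'_k)$ is thus linear-bounded with
constant $2^k$. Taking $\tau_0$ to be the identity, and then to be arbitrary,
we obtain Corollary~38 of~\cite{EIM}, whose inclusions for $k=1$ are Theorem~37
there.

\begin{corollary}\label{cor:main}
For every $k\geq1$,
\begin{enumerate}
\item[$(1)$] $\TT^k\subseteq\TTP\ast\TT^k$ and $\TT\circ\TT^k=\TT\ast\TT^k$;
\item[$(2)$] $\dTT^k\subseteq\dTTP\ast\dTT^k$ and
$\dTT\circ\dTT^k=\dTT\ast\dTT^k$.
\end{enumerate}
\end{corollary}

It remains to prove Theorem~\ref{thm:prod}.

\subsection{Skeletons}

A \emph{skeleton} of a tree $t$ is a set $K\subseteq\cN(t)$ that contains the
root and is closed under $\lca$. The least skeleton that includes a set
$P\subseteq\cN(t)$ is denoted $\cl(P)$. A skeleton is itself an ordered tree:
the \emph{$K$-parent} of a node of $K\setminus\{\varepsilon\}$ is its nearest
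proper ancestor in $K$, and the \emph{$K$-children} of a node are ordered by
the pre-order of $t$. For example, if $t=\sigma(c,g(\sigma(a,g(b))))$ and $P$
consists of the leaves $a$ and $b$, then $\cl(P)$ consists of these leaves and
the two $\sigma$-nodes. The leaf $c$ is deleted and both $g$-nodes are
bypassed.

Fix a skeleton $K$. If the subtree at a node $u$ of $t$ meets $K$, then the
least common ancestor of all its $K$-nodes is one of them, which we call
$\tp(u)$. Let $I(u)$ be the set of all $i$ such that the subtree at $ui$
meets~$K$. If $u\in K$, then its $K$-children are the nodes $\tp(ui)$ with
$i\in I(u)$. If $u\notin K$, then $\#(I(u))\leq1$, because $K$ is closed under
$\lca$.

A \emph{walk} is a sequence of nodes of $t$ in which consecutive nodes are
equal or adjacent.

\begin{lemma}\label{lem:skel}
\leavevmode
\begin{enumerate}
\item[$(1)$] If $P\neq\varnothing$, then $\#(\cl(P))\leq2\cdot\#(P)$.
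\item[$(2)$] Let $K$ be a skeleton and $u,v\in K$. If some walk from $u$ to $v$
has no intermediate node in $K$, then $u=v$ or one of them is the $K$-parent of
the other.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K=\cl(P)$. A node of $K$ outside $P\cup\{\varepsilon\}$ has at least
two $K$-children, since otherwise it is not the $\lca$ of two other nodes of
$K$ and could be omitted. As $P\neq\varnothing$, all leaves of the tree $K$ are
therefore in $P$. So at most $\#(P)-1$ nodes have two or more $K$-children, and
$\#(K)\leq\#(P)+1+(\#(P)-1)$.

(2) The walk visits every node of the shortest path from $u$ to $v$, so no
inner node of that path is in $K$. But $\lca(u,v)$ is on the path and in $K$.
Hence it is $u$ or $v$, and the claim follows.
\end{proof}

\subsection{Nondeterministic Productivity}

Let $M=(\Sigma,\Delta,Q,Q_0,R)$ realize $\tau$. A node $u$ is
\emph{productive} in a derivation if an output rule is applied in it to some
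configuration $\tup{q,u}$.

Let $Z$ be the finite set of \emph{all} right-hand sides that can be formed
from $Q$, $\Delta$, and the instructions over $\Sigma$. Let $\Gamma$ consist of
the symbols $(n,B)$, of rank $n$, with $n\in[0,\mx_\Sigma]$ and
$B\subseteq Q\times Z$. The \ttt\ $U=(\Gamma,\Delta,Q,Q_0,R_U)$ executes the
rules that are written in its input. For each $(q,\zeta)\in Q\times Z$ it has
the rule $\tup{q,T_{q,\zeta}}\to\zeta$, where $T_{q,\zeta}$ tests that the
label $(n,B)$ of the current node satisfies $(q,\zeta)\in B$.

Let $K$ be a skeleton of $t\in T_\Sigma$. For $u\in K$ we define $\alpha_K(u)$
and $\zeta_K(u)$ like $\alpha(u)$ and $\zeta(u)$, except that the instructions
are executed in the tree $K$. The \emph{contraction} $t_K\in T_\Gamma$ is the
tree $K$ in which $u$ has the label $(\#(I(u)),B_u)$, where
\[
B_u=\{(q,\zeta)\in Q\times Z\mid \zeta_K(u)\text{ is defined and }
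\tup{q,u}\Rightarrow^*_{M,t}\zeta_K(u)\}.
\]
We identify the nodes of $t_K$ with the elements of $K$. The productions of
$G_{U,t_K}$ are then the $\tup{q,u}\to\zeta_K(u)$ with $(q,\zeta)\in B_u$.

\begin{lemma}\label{lem:sim}
Let $K$ be a skeleton of $t$.
\begin{enumerate}
\item[$(1)$] If $(t_K,s)\in\tau_U$, then $(t,s)\in\tau$.
\item[$(2)$] If $K=\cl(P)$, where $P$ is the set of productive nodes of a
computation of $M$ on $t$ with output $s$, then $(t_K,s)\in\tau_U$ and
$|t_K|\leq2\cdot|s|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The two grammars have the same initial configurations, and each production
of $G_{U,t_K}$ is by definition a derivation of $G_{M,t}$.

(2) Each application of an output rule creates one node of $s$. Hence
$1\leq\#(P)\leq|s|$, and the size bound follows from Lemma~\ref{lem:skel}(1).
Since the root is in $K$, it now suffices to prove the following, by induction
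on the length of the derivation: if $u\in K$ and all productive nodes of a
derivation $\tup{q,u}\Rightarrow^*_{M,t}s'\in T_\Delta$ are in $K$, then
$\tup{q,u}\Rightarrow^*_{U,t_K}s'$.

Perform the first step of the derivation. From each occurrence of a
configuration that it creates, follow the derivation until the head is in $K$
for the first time (which may take no steps). This happens, and only move rules
are used until then, because an output rule is eventually applied, and output
rules are applied in $K$ only. By Lemma~\ref{lem:skel}(2), each node so reached
is $\alpha_K(u)$ for some instruction $\alpha$. After reordering independent
steps, the derivation therefore has the form
\[
\tup{q,u}\Rightarrow^+_{M,t}\zeta_K(u)\Rightarrow^*_{M,t}s'
\]
for some $\zeta\in Z$. The first part shows that $(q,\zeta)\in B_u$, so it is a
single step of $U$. The second part consists of shorter derivations that start
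at nodes of~$K$, and the induction hypothesis applies to them.
\end{proof}

\begin{lemma}\label{lem:reg}
For every definable property $\varphi$ of a tree and a set of its nodes,
\[
\pi_\varphi=\{(t,t_K)\mid K\text{ is a skeleton of $t$ and }
\varphi(t,K)\text{ holds}\}
\]
is a regular pruning.
\end{lemma}

\begin{proof}
Let $a_{t,K}$ be the tree $t$ in which each node $u$ is annotated with the
pattern
\[
e_u=\begin{cases}
(n,B_u)(x_{i_1},\dots,x_{i_n}) &
  \text{if $u\in K$ and $I(u)=\{i_1<\dots<i_n\}$,}\\
x_i & \text{if $u\notin K$ and $I(u)=\{i\}$,}\\
(0,\varnothing) & \text{if $u\notin K$ and $I(u)=\varnothing$.}
\end{cases}
\]
By bottom-up induction, if the subtree of $a_{t,K}$ at $u$ meets $K$, then its
value under $\val$ is the subtree of $t_K$ at $\tp(u)$. So $\base(a_{t,K})=t$
and $\val(a_{t,K})=t_K$.

For each of the finitely many patterns $e$, the property ``$e_u=e$'' of $t$,
$K$, and $u$ is definable. Indeed, ``$i\in I(u)$'' and ``$v=\alpha_K(u)$'' are
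expressed with the child relations, the ancestor relation, and the pre-order,
and then ``$(q,\zeta)\in B_u$'' is definable by Lemma~\ref{lem:def}(3,4). Now
an annotated tree with base $t$ is one of the required trees $a_{t,K}$ if and
only if there is a skeleton $K$ such that $\varphi(t,K)$ holds and every node
$u$ carries the pattern~$e_u$. By Proposition~\ref{pro:mso} these trees form a
regular language.
\end{proof}

For the first statement of Theorem~\ref{thm:prod}, let $\varphi$ be always
true, and take $\pi=\pi_\varphi$ and $\tau'=\tau_U$. Part~(1) of
Lemma~\ref{lem:sim} gives $\pi\circ\tau'\subseteq\tau$. Part~(2) gives the
reverse inclusion and the linear bound.

\subsection{Deterministic Productivity}

Now let $M$ be deterministic. Let $P_t$ be the set of nodes $u$ of $t$ such
that an output rule is applicable to some reachable configuration $\tup{q,u}$.
By Lemma~\ref{lem:def}(2), the property ``$K=\cl(P_t)$'' is definable. Take it
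as $\varphi$. Then $\pi=\pi_\varphi$ is a function.

Since each configuration has at most one production, a computation of $M$ on
$t$ rewrites exactly the reachable configurations. So its set of productive
nodes is $P_t$, and Lemma~\ref{lem:sim} again shows that $\tau=\pi\circ\tau_U$
and that $|\pi(t)|\leq2\cdot|\tau(t)|$ for all $t\in\dom(\tau)$.

Let $\tau'\in\dTT$ be a uniformizer of $\tau_U$, by Lemma~\ref{lem:unif}. Then
$\pi\circ\tau'$ is included in the function $\tau$ and has the same domain, so
it equals $\tau$. The intermediate tree is still $\pi(t)$, and hence the bound
is unchanged. This completes the proof of Theorem~\ref{thm:prod}, and of
Corollaries~\ref{cor:chain} and~\ref{cor:main}.

\section{Linear Size Increase}\label{sec:lsi}

As an application we derive~\cite[Theorems~43 and~44]{EIM}. The argument is the
one given there, except that Corollary~\ref{cor:chain} bounds all intermediate
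trees at once and so is invoked only once.

Let $\LSI$ be the class of functions $\tau$ with $|\tau(t)|=O(|t|)$ on
$\dom(\tau)$. A \dttt\ is \emph{single-use} if no computation rewrites a
configuration twice, and $\dTTSU$ is the corresponding class. Clearly
$\dTTSU\subseteq\LSI$.

The identity $\mathrm{id}_L$ on a regular tree language $L$ is a regular
pruning. So, for $\tau\in\TT$, the language
$\tau^{-1}(L)=\dom(\tau\circ\mathrm{id}_L)$ is regular by Lemmas~\ref{lem:comp}
and~\ref{lem:def}(1). By induction, every composition of \ttt's has a regular
domain. Also, a \ttt\ can be restricted to a regular set of input trees by
strengthening its tests.

Like the authors of~\cite{EIM}, we take the case of one transducer from the
literature.

\begin{proposition}[\cite{EngMan,CouEng}]\label{pro:lsi}
It is decidable whether a given $\tau\in\dTT$ is in $\LSI$, and if it is, then
$\tau\in\dTTSU$.
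\end{proposition}

In detail, a \dttt\ can be converted into a deterministic macro tree
transducer~\cite{EHS}. For total such transducers, linear size increase is
decidable and implies \mso\ definability~\cite{EngMan}. The deterministic \mso\
tree translations are those in $\dTTSU$~\cite[Theorems~8.6 and~8.7]{CouEng}. A
partial function is first made total by a constant output outside its regular
domain, and is restricted again at the end.

\begin{lemma}\label{lem:su}
$\dTTSU\circ\dTT\subseteq\dTT$.
\end{lemma}

\begin{proof}
Let $M_1$ be a single-use \dttt, let $M_2$ be a \dttt, and let
$r=\tau_{M_1}(t)$. The reachable configurations of $M_1$ on $t$ form an ordered
tree $d$, in which the children of a configuration are those in the right-hand
side of its production. The nodes of $r$ can be identified with the
configurations in $d$ that use an output rule; the others are monadic in $d$.
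By Lemma~\ref{lem:def}, the edges of $d$ and the nodes, labels, and edges of
$r$ are definable in $t$. Hence, for a rule of $M_2$ and a state $p$ of $M_1$,
it is a regular test on $(t,u)$ that $\tup{p,u}$ is a node of $r$ at which that
rule is applicable.

We construct a \dttt\ that represents the node $\tup{p,u}$ of $d$ by keeping
its head at $u$ and storing $p$ in its state, next to the state of $M_2$.
Neighbors in $d$ lie at equal or adjacent nodes of $t$, so it can cross an edge
of $d$, in either direction, by a move rule with a regular test. It starts by
descending in $d$ to the root of $r$. At a node of $r$ it selects the
applicable rule of $M_2$ and writes the output symbol of that rule, if any. It
executes $\down_i$ by moving to the $i$-th child in $d$ and descending until it
is at a node of $r$. It executes $\up$ by climbing in $d$ to the next node
of~$r$, and $\stay$ by staying. Restricted to $\dom(\tau_{M_1})$, it realizes
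$\tau_{M_1}\circ\tau_{M_2}$.
\end{proof}

\begin{theorem}\label{thm:lsi}
For every $k\geq1$, $\dTT^k\cap\LSI=\dTTSU$, and it is decidable whether a
given $\tau\in\dTT^k$ is in $\LSI$.
\end{theorem}

\begin{proof}
Write $\tau=\tau'_1\circ\dots\circ\tau'_k$ according to
Corollary~\ref{cor:chain}, with the indices shifted by one, and restrict
$\tau'_1$ to $\dom(\tau)$. Each prefix
$\theta_i=\tau'_1\circ\dots\circ\tau'_i$ then has the domain of $\tau$ and
satisfies $|\theta_i(t)|\leq2^{k-i}\cdot|\tau(t)|$. For $i=1,\dots,k$ in turn,
apply Proposition~\ref{pro:lsi} to a \dttt\ for $\theta_i$. If
$\theta_i\notin\LSI$, then $\tau\notin\LSI$ and we stop. Otherwise
$\theta_i\in\dTTSU$, and for $i<k$ Lemma~\ref{lem:su} supplies a \dttt\ for
$\theta_{i+1}$. If no test fails, then $\tau=\theta_k\in\dTTSU$. The inclusion
$\dTTSU\subseteq\dTT^k\cap\LSI$ is clear.
\end{proof}

\section{Conclusion}

Linear-bounded composition follows from three facts. A \ttt\ can be simulated
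on the skeleton of its productive nodes, the contraction to that skeleton can
be performed by the preceding \ttt, and every \ttt\ can be uniformized. Since
Corollary~\ref{cor:main} is exactly the statement of~\cite{EIM}, the
consequences drawn from it there, for complexity and for macro tree transducers
and forest transducers, follow as before. We have not repeated those arguments.

Our proof loses only a factor $2$ per transducer in the size of the trees. We
have made no attempt to keep the transducers themselves small, and we do not
improve the iterated exponential estimate of~\cite[Remark~41]{EIM}. Whether a
substantially smaller construction exists is a question raised in~\cite{EIM}
that this paper leaves open.

\end{document}
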